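\documentclass[10pt]{article}
\usepackage[letterpaper,margin=0.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\EE}{\mathbb E}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textbf{Certified Floor-Lift Without Snapshots: An Optimal Accept Gate for Self-Specializing Calibration Agents on Drifting Chips}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A calibration agent that edits its own instructions must tell a better strategy from a chip that has merely drifted. Tripathy and Krishnan do this by replaying a frozen simulator snapshot, and report a higher worst-case gate fidelity. Hardware cannot be replayed. We ask what losing the snapshot costs, and answer with three results.
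The first is \textbf{a replay-free accept gate}. Under arbitrary drift, including drift that reacts to earlier runs, with probability $1-\alpha$ every edit it ever accepts raised the fidelity floor that unlimited replay would have measured over the trial.
The second, our main result, is \textbf{optimality on every chip}. With high probability, whenever any valid level-$\alpha$ gate accepts, ours already holds $\log(1/\alpha)$ nats of evidence from the same $n$ runs, less a forecaster's log-loss regret and $O(\log n)$, for a margin smaller by $O(1/n)$. On every stationary chip, a universal forecaster makes the loss negligible as $\alpha\to0$.
The third is \textbf{a bound on the value of a snapshot}. For finite-state drift, paired replay gains at most the entropy rate of the drift in evidence per run. On a static chip, protection against arbitrary drift costs nothing to first order.
The results are theorems, and we report no experiments.
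\end{abstract}

\section{Introduction}

Language agents now calibrate real superconducting processors~\cite{xu,qibocal}. Tripathy and Krishnan~\cite{tk} go a step further in simulation and let the agent specialize to one chip. A reflector proposes edits to a natural-language \emph{device note}, and a gate keeps an edit if it beats the incumbent on a frozen copy of the device. Over six iterations their worst measured CZ fidelity rose from $0.678$ to $0.787$.

That result leaves three gaps. The gate needs a snapshot, so it cannot run on hardware. It has no stated error rate, and it does not test the floor, which is the benefit claimed. And the cost of a hardware substitute is unknown, although each comparison consumes whole calibration shifts. This paper asks whether the floor-lift can be certified from one run per shift on a chip that never stops moving, and how many shifts that must take.

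Recent accept gates for self-evolving agents supply error control. PACE~\cite{pace} uses a betting test, SAGE~\cite{sage} a one-sided paired test, and the Statistical G\"odel Machine and its successors~\cite{sgm,sengupta} spread an error budget over an unbounded stream of edits. Their tests are paired: both versions are evaluated on the same instances, which a drifting chip does not allow.

The statistics literature supplies validity without pairing. Howard et al.~\cite{howard}, Ham et al.~\cite{ham} and Waudby-Smith et al.~\cite{ws} give confidence sequences for time-averaged effects under randomization. Mineiro and Howard~\cite{mh}, the closest work, cover an entire time-averaged counterfactual distribution under arbitrary nonstationarity, and their bands already imply a valid floor test. These works do not determine the smallest cost that a valid procedure can have on a given process.

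Sharp optimality is known in other settings. It is known for independent, identically distributed runs~\cite{chernoff,gk}, including tail objectives~\cite{akj}. It is also known against adaptive adversaries that must satisfy the null hypothesis \emph{at every step}~\cite{brandao}, and Clerico~\cite{clerico} characterizes the tests of such stepwise constraints. Here a note may help in some shifts and hurt in others. The null constrains only a nonlinear function of a time average, and the true chip may have arbitrary memory. To our knowledge, ours is the first procedure for this setting that is proved to match every valid competitor.

The idea is to build, from any forecast of the next run, a finite-dimensional family of \emph{tilted chips}. Bets against this small family remain valid against all chips. Since its members are themselves chips, every competitor has to rule them out too.

\paragraph{Contributions.}
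\begin{enumerate}[leftmargin=*,nosep]
\item \textbf{A replay-free gate for the floor} (Section~\ref{sec:gate}), with one error budget for the lifetime of the adaptation loop.
\item \textbf{A finite-sample dominance theorem} (Section~\ref{sec:opt}) that holds for every chip, every sampling rule and every valid rival gate or confidence set.
\item \textbf{Explicit costs} (Section~\ref{sec:cost}): a comparison with paired replay, the exact first-order cost on static chips, and a strict separation from established drift-robust tests.
\end{enumerate}

\section{A Replay-Free Model of Note Evaluation}

\subsection{Shifts, Snapshots, and Drift}

A trial compares $K\ge2$ notes, with incumbent $0$ and challenger $1$. A calibration run ends in a measured score in a finite set $\cY\subset[0,1]$ of size $d\ge2$, such as a binned CZ fidelity or a pass/fail flag. Put $D=Kd$. Let $\cP$ be the set of arrays $R(a,y)$ whose rows $R(a)$ are laws on $\cY$, and let $u\in\cP$ have uniform rows. We write $\|R-R'\|$ for the largest total-variation distance between corresponding rows, and $\ip fR=\sum_{a,y}f(a,y)R(a,y)$. Logarithms are natural.

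In shift $t$ the gate computes a law $p_t$ on notes from the record $H_{t-1}=(A_s,Y_s)_{s<t}$. It draws $A_t\sim p_t$, runs that note once, and observes $Y_t$. We call $(p_t)$ the \emph{allocation}. It may be adaptive and may have zero entries.

Let $\cG_{t-1}$ contain everything that precedes this draw, including the hidden physical state. A \emph{chip} is any sequence of $\cG_{t-1}$-measurable arrays $P_t\in\cP$ with
\begin{equation}\label{eq:model}
\Pr(A_t=a,\,Y_t=y\mid\cG_{t-1})=p_t(a)P_t(a,y).
\end{equation}
Thus $P_t(a)$ is the law that unlimited replay of the snapshot at shift $t$ would reveal for note $a$. It includes the agent's randomness and the drift during the run. The only restriction is that the chip cannot foresee the current draw. Random walks, defect jumps and aging caused by earlier runs are all allowed.

The target is the \emph{replay law} $\bar P_n=n^{-1}\sum_{t\le n}P_t$, the estimand of~\cite{mh}. A bar on a sequence always denotes such an average.

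\subsection{The Floor as an Objective}

The $\theta$-floor of a law $\mu$ is the mean of its worst fraction $\theta\in(0,1]$, that is, its lower conditional value at risk~\cite{ru}:
\[
F_\theta(\mu)=\max_{v\in\cY}\big\{v-\theta^{-1}\EE_\mu(v-Y)_+\big\}.
\]
The worst of six fidelities, as reported in~\cite{tk}, is $F_{1/6}$ of their empirical law, and $F_1$ is the mean. The \emph{floor-lift} is $\Phi(R)=F_\theta(R(1))-F_\theta(R(0))$.

Our results hold for any $L$-Lipschitz objective $\Phi:\cP\to\mathbb R$ that vanishes when all rows agree. The floor-lift has $L=2/\theta$. A minimum of several objectives is also allowed, so one can demand a higher floor and a lower variance together, against both the incumbent and the empty note. For a margin $\gamma\ge0$, the null set is $\cN=\{R:\Phi(R)\le\gamma\}$.

\subsection{Soundness and Price}

A \emph{gate} is an allocation together with a stopping time $\tau$ of the record, at which it accepts. Rejection is $\tau=\infty$. The gate is \emph{$\alpha$-sound} if $\Pr(\tau<\infty,\ \bar P_\tau\in\cN)\le\alpha$ on every chip.

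Write $\Lambda=\log(1/\alpha)$. Given one gate for each $\alpha$, the \emph{price} of this family on a chip is
\[
\kappa=\inf\big\{\beta>0:\ \Pr(\text{accept within }\beta\Lambda\text{ runs})\to1\text{ as }\alpha\to0\big\}.
\]
It counts calibration runs per nat of confidence.

One hardware fallback suggested in~\cite{tk} is to repeat and average. Without randomization this is unsound, whatever the number of repeats.

\begin{proposition}
If every $p_t$ is a point mass and the gate can accept, then it accepts with probability one on some chip where all notes are identical.
\end{proposition}
\begin{proof}
Take an accepted record with scores $y_1,\dots,y_n$, and let $P_t(a)$ be the point mass at $y_t$ for every $a$. This chip produces that record surely.
\end{proof}

\section{The Forecast Gate}\label{sec:gate}

\subsection{Forecasts and Tilted Chips}

Before shift $t$, a forecaster supplies a positive array $q_t\in\cP$ computed from the record. It may come from a physics simulator, and it need not be correct. Set
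\[
w_t(a,y)=\frac{t\,p_t(a)q_t(a,y)+1/D}{t+1},
\]
a positive law on pairs $(a,y)$. For a \emph{stake} $f\in[0,\infty)^D$, define
\begin{equation}\label{eq:tilt}
b^f_t(a,y)=f(a,y)+c^f_t(a),\qquad T^f_t(a,y)=\frac{w_t(a,y)}{b^f_t(a,y)}.
\end{equation}
The offset $c^f_t(a)>-\min_yf(a,y)$ is chosen so that row $a$ of $T^f_t$ sums to one. It exists and is unique, because the row sum decreases continuously from $\infty$ to $0$ as the offset grows.

Each $T^f_t$ is a function of $H_{t-1}$. So for fixed $f$, setting $P_t=T^f_t$ defines a chip, the \emph{tilted chip}. The reciprocal form in~\eqref{eq:tilt} is familiar from empirical likelihood and bandit divergences~\cite{owen,honda}, and betting against a projected null is the principle of growth-optimal testing~\cite{ghk}. Here a single stake is shared by all shifts, while the offsets follow the forecast.

\subsection{Evidence and Lifetime Soundness}

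Let $\pi$ be the law on stakes with density $\prod_{a,y}(1+f(a,y))^{-2}$. The \emph{evidence} against a candidate replay law $R$ is
\begin{equation}\label{eq:evidence}
E_n(R)=\int M_n(f,R)\,\pi(df),\qquad
M_n(f,R)=\prod_{t\le n}\frac{b^f_t(A_t,Y_t)}{p_t(A_t)}\exp\big(1-\ip{b^f_t}{R}\big).
\end{equation}
The \textbf{forecast gate} accepts at the first $n$ with $\inf_{R\in\cN}E_n(R)\ge1/\alpha$.

The function $E_n$ is log-convex in $R$. For the floor-lift, $\cN$ is a union of $d$ polytopes, one for each value of $v$ in $F_\theta(R(0))$, so the test consists of $d$ convex minimizations.

\begin{theorem}[Soundness]\label{thm:sound}
For every chip, allocation and forecaster, $\Pr(\exists n:E_n(\bar P_n)\ge1/\alpha)\le\alpha$. Hence the forecast gate is $\alpha$-sound.

Suppose an arbitrary reflector proposes edits in sequence, and the $j$th is tried on fresh shifts at level $\alpha/(j(j+1))$. Then, with probability at least $1-\alpha$, every edit ever accepted has $\Phi>\gamma$ under the replay law of its trial.
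\end{theorem}
\begin{proof}
The offsets do not depend on $y$, so
\begin{equation}\label{eq:offset}
\ip{b^f_t}{R-R'}=\ip{f}{R-R'}\qquad\text{for all }R,R'\in\cP.
\end{equation}
Hence $\sum_{t\le n}\ip{b^f_t}{\bar P_n}=\sum_{t\le n}\ip{b^f_t}{P_t}$. With $x_t=\ip{b^f_t}{P_t}$,
\[
M_n(f,\bar P_n)=\prod_{t\le n}\frac{b^f_t(A_t,Y_t)}{p_t(A_t)}\,e^{1-x_t}.
\]
By~\eqref{eq:model}, factor $t$ has conditional mean at most $x_te^{1-x_t}\le1$. So this product is a nonnegative supermartingale starting at one, and by Tonelli's theorem so is $E_n(\bar P_n)$. By Ville's inequality such a process reaches $1/\alpha$ with probability at most $\alpha$.

For the last claim, condition on the past at the start of trial $j$, and use $\sum_j1/(j(j+1))=1$.
\end{proof}

Mixing fixed stakes to track a running average follows~\cite{howard}, and budgeting over edits follows~\cite{sgm}. What distinguishes the bets~\eqref{eq:tilt} is the converse that we prove next.

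\section{Optimality on Every Chip}\label{sec:opt}

For two sequences of arrays, put
\[
\ell_n(U,V)=\sum_{t\le n}\log\frac{U_t(A_t,Y_t)}{V_t(A_t,Y_t)}.
\]
Let $Q_t=\EE[P_t\mid H_{t-1}]$ be the ideal forecast, so that a record has probability $\prod_tp_t(A_t)Q_t(A_t,Y_t)$. The forecaster's \emph{regret} is $\Reg_n=\ell_n(Q,q)$. Throughout, $m=D(n+1)$.

\begin{theorem}[Dominance]\label{thm:dom}
Fix an allocation, a forecaster and $\delta\in(0,1)$. Let $C_n\subseteq\cP$ be any sets computed from $H_n$ such that $\Pr(\bar P_n\notin C_n)\le\alpha$ for each $n$ and each chip. Then on every chip, with probability at least $1-\delta$,
\begin{equation}\label{eq:dom}
\log E_n(R)\ \ge\ \log\frac1\alpha-\Reg_n-8D\log m-\log\frac1\delta
\end{equation}
holds for all $n$ and all $R$ such that no point of $C_n$ lies within $2/n$ of $R$.

In particular, let $\sigma$ be the acceptance time of any $\alpha$-sound gate with this allocation and margin $\gamma'>\gamma$. With probability at least $1-\delta$, if $2L/(\gamma'-\gamma)\le\sigma<\infty$, then~\eqref{eq:dom} holds at $n=\sigma$ for every $R\in\cN$.
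\end{theorem}

The rival may be designed with full knowledge of the true chip's law. No stationarity or mixing is assumed.

\subsection{A Small Family Reaches Every Replay Law}

Let $G_n=(m^{-2}\mathbb Z\cap[0,m/2])^D$. This grid is deterministic and has at most $m^{3D}$ points.

\begin{lemma}\label{lem:reach}
For every record of length $n$ and every $R\in\cP$, some $g\in G_n$ satisfies
\[
\|\bar T^g_n-R\|\le2/n\qquad\text{and}\qquad\log E_n(R)\ge\ell_n(q,T^g)-(4D+2)\log m.
\]
\end{lemma}
\begin{proof}
Put $Z_n(f)=\sum_{t\le n}\log\big(b^f_t(A_t,Y_t)/p_t(A_t)\big)$. Since $\ip{b^f_t}{T^f_t}=\sum_{a,y}w_t(a,y)=1$, identity~\eqref{eq:offset} gives
\begin{equation}\label{eq:split}
\log M_n(f,R)=Z_n(f)+n\ip{f}{\bar T^f_n-R}.
\end{equation}

\emph{Step 1: match the average.} Let $R'=(nR+u)/(n+1)$. Maximize $\sum_{t\le n}\ip{w_t}{\log T_t}$ over $T_1,\dots,T_n\in\cP$ with average $R'$. The feasible set is compact and contains the positive point $T_t\equiv R'$. The objective tends to $-\infty$ when any entry tends to zero. So there is a positive maximizer, and since the constraints are affine it satisfies the Lagrange equations
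\[
w_t(a,y)/T_t(a,y)=f(a,y)+c_t(a).
\]
Move a constant from each row of $f$ into the offsets, so that $\min_yf(a,y)=0$. Then $f\ge0$, every $c_t(a)$ is positive, and $T_t=T^f_t$.

Also $\ip f{T_t}=1-\sum_ac_t(a)\le1$, so $\ip f{R'}\le1$. Every entry of $R'$ is at least $1/(d(n+1))$, and therefore $f\le d(n+1)\le m/2$. Finally $n(R'-R)=u-R'$, so~\eqref{eq:split} yields
\[
\log M_n(f,R)=Z_n(f)+\ip f{u-R'}\ge Z_n(f)-1.
\]

\emph{Step 2: nearby stakes behave alike.} Suppose $\|f-g\|_\infty\le m^{-2}$. Then $|c^f_t(a)-c^g_t(a)|\le m^{-2}$. Otherwise one of $b^f_t,b^g_t$ would exceed the other throughout row $a$, and the two tilted rows could not both sum to one. Thus $|b^f_t-b^g_t|\le2m^{-2}$ entrywise. Both are at least $w_t\ge1/m$, so $|\log(b^f_t/b^g_t)|\le2/m$. Since $m\ge4n$ and $m\ge2Kn$,
\begin{gather*}
|Z_n(f)-Z_n(g)|\le\tfrac12,\qquad\|\bar T^f_n-\bar T^g_n\|\le2/m,\\
|\log M_n(f,R)-\log M_n(g,R)|\le\tfrac12+2Kn/m^2\le1.
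\end{gather*}

\emph{Step 3: integrate and round.} The box $f+[0,m^{-2}]^D$ has volume $m^{-2D}$, and on it the density of $\pi$ is at least $m^{-2D}$. By Steps 1 and 2,
\[
\log E_n(R)\ge Z_n(f)-2-4D\log m.
\]
Round $f$ down to $g\in G_n$. Then $\|\bar T^g_n-R\|\le2/m+1/(n+1)\le2/n$ and $Z_n(f)\ge Z_n(g)-\frac12$. From $w_t\ge\frac t{t+1}p_tq_t$ we get $Z_n(g)\ge\ell_n(q,T^g)-\log(n+1)$. The claim follows because $\frac52+\log(n+1)\le2\log m$.
\end{proof}

\subsection{Every Rival Must Rule Out the Tilted Chips}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Let $z_n=(3D+2)\log m+\log(1/\delta)$. For $g\in G_n$, consider the set of records
\[
B_{n,g}=\big\{\bar T^g_n\notin C_n,\ \ \ell_n(Q,T^g)<\Lambda-z_n\big\}.
\]
The tilted chip $T^g$ has replay law $\bar T^g_n$. The rival is valid on that chip, so $B_{n,g}$ has probability at most $\alpha$ there.

The likelihood ratio of a record under the true chip to the tilted chip is $\exp\ell_n(Q,T^g)$, because the allocation factors cancel. Hence on the true chip
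\[
\Pr(B_{n,g})\le e^{\Lambda-z_n}\alpha=\delta\,m^{-3D-2}.
\]
Summing over $g$ and $n$ gives at most $\delta\sum_n(D(n+1))^{-2}\le\delta$.

Suppose no $B_{n,g}$ occurs. Take $n$ and $R$ as in the theorem, and $g$ from Lemma~\ref{lem:reach}. Then $\bar T^g_n\notin C_n$, so
\[
\ell_n(q,T^g)=\ell_n(Q,T^g)-\Reg_n\ge\Lambda-z_n-\Reg_n.
\]
The lemma now gives~\eqref{eq:dom}, since $7D+4\le8D$.

For a rival gate, set $C_n=\{\Phi>\gamma'\}$ if $\sigma=n$, and $C_n=\cP$ otherwise. Soundness gives the required coverage. When $2L/n\le\gamma'-\gamma$, every point within $2/n$ of $\cN$ has $\Phi\le\gamma'$.
\end{proof}

\subsection{Removing the Forecaster's Regret}

Call a chip \emph{stationary} if $Y_t=X_t(A_t)$ for a stationary sequence $X_t\in\cY^K$ that is independent of the gate's random draws. Its fluctuations may have arbitrarily long memory. The next lemma adapts a standard universal-coding construction~\cite{ryabko} to partial observation. It is proved in Appendix~\ref{app:univ}.

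\begin{lemma}\label{lem:univ}
There is one forecaster such that, on every stationary chip, $\EE|\Reg_\sigma|=o(N)$ uniformly over allocations and stopping times $\sigma\le N$.
\end{lemma}

We use this \emph{universal forecaster} from now on.

\begin{corollary}[First-order optimality]\label{cor:price}
Suppose a family of sound gates with margin $\gamma'>0$ has price $\kappa<\infty$ on a stationary chip. For every $\gamma\in[0,\gamma')$ and $\varepsilon>0$, the forecast gate with margin $\gamma$, using allocations from that family, has price at most $(1+\varepsilon)\kappa$.
\end{corollary}
\begin{proof}
At level $\alpha$, use the allocation of the rival of level $\alpha^{1+\varepsilon}$, and let $\sigma$ be that rival's acceptance time. For $\beta>\kappa$ and $N=\lceil\beta(1+\varepsilon)\Lambda\rceil$, we have $\Pr(\sigma\le N)\to1$.

On the chip $P_t\equiv u$ every acceptance is false. Changing measure gives $\Pr(\sigma\le t_0)\le d^{t_0}\alpha\to0$ for each fixed $t_0$.

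Apply Theorem~\ref{thm:dom} with $\delta=1/N$, and Lemma~\ref{lem:univ} to $\min(\sigma,N)$. With probability tending to one,
\[
\inf_{R\in\cN}\log E_\sigma(R)\ge(1+\varepsilon)\Lambda-o(\Lambda)\ge\Lambda,
\]
and so $\tau\le\sigma\le N$.
\end{proof}

For the uniform allocation $p_t\equiv1/K$, the gate does not depend on the rival or on $\varepsilon$. A single gate then matches all uniformly randomized sound gates on all stationary chips, up to an arbitrarily small change of margin.

\section{The Cost of Losing the Snapshot}\label{sec:cost}

We first compare the forecast gate with replay, then examine static chips, and finish with a worked example.

\paragraph{Setup.}
In this section $\cN$ is the closure of $\{\Phi<\gamma\}$. This holds for the difference of means with $\gamma\ge0$. It also holds for every floor-lift with $\gamma>0$: if $\Phi(R)=\gamma$, then mixing $R(1)$ with the point mass at the lowest score strictly lowers the convex function $F_\theta$.

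A \emph{regime chip} has $P_t=\nu_{S_t}$. Here $(S_t)$ is a hidden stationary ergodic process on a finite set, independent of the gate's draws, and runs are independent given $(S_t)$. Let $\rho$ be its marginal law and $h$ its entropy rate per shift. Assume the challenger is better, so that $\bar\nu=\sum_s\rho_s\nu_s\notin\cN$. With $J(U,V)=K^{-1}\sum_a\KL(U(a)\|V(a))$, define
\[
\Gamma=\min\Big\{\sum_s\rho_sJ(\nu_s,V_s):\ V_s\in\cP,\ \sum_s\rho_sV_s\in\cN\Big\},\qquad
\Gamma_0=\min_{R\in\cN}J(\bar\nu,R).
\]
Convexity gives $\Gamma\ge\Gamma_0>0$.

\subsection{Hardware Versus Paired Replay}

A \emph{paired-replay gate} runs every note $r$ times on each snapshot, for a fixed $r$, at a cost of $Kr$ runs. We also tell it the hidden regime. A \emph{count-only gate} uses the uniform allocation and accepts when the table of counts of $(A_t,Y_t)$ first enters a prescribed set. Randomized repeat-and-average is of this kind.

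\begin{theorem}[Value of a snapshot]\label{thm:snap}
On every regime chip:
\begin{enumerate}[label=(\alph*),nosep]
\item every sound family of paired-replay gates has price at least $1/\Gamma$;
\item the forecast gate with uniform allocation has price at most $1/\max(\Gamma-h,\Gamma_0)$;
\item every sound family of count-only gates has price at least $1/\Gamma_0$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:snap}. All three parts use the same margin, and the gate in (b) knows nothing about the regimes. Replay and knowledge of the hidden state are together worth at most $h$ nats per run, however large the drift's amplitude. The bound parallels that of Barron and Cover on the value of side information in gambling~\cite{bc}.

\subsection{Static Chips}

For $P_t\equiv\nu\notin\cN$, let
\[
\psi(p,\nu)=\min_{R\in\cN}\sum_ap(a)\KL(\nu(a)\|R(a)),\qquad\Gamma^*=\max_p\psi(p,\nu).
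\]
This is the classical optimal rate when drift is assumed absent~\cite{chernoff,gk}.

\begin{theorem}[Drift protection is free]\label{thm:static}
Run the forecast gate with uniform allocation for $\lceil\sqrt\Lambda\rceil$ shifts. Afterwards use a fixed maximizer of $\psi(\cdot,\hat\nu)$, where $\hat\nu$ holds the empirical laws from those shifts. This gate is $\alpha$-sound on every chip and has price $1/\Gamma^*$ on every static chip $\nu\notin\cN$. No family has a smaller price, even if it need only be sound on static chips.
\end{theorem}

The proof is in Appendix~\ref{app:static}. Since $\Gamma^*\ge\Gamma$ on a static chip, this gate is never more expensive there than paired replay. The conclusion contrasts with fixed-budget best-arm identification, where robustness to adversarial rewards can force a loss on stochastic ones~\cite{abbasi}.

\subsection{A Failure-Insurance Chip}

The device note is described in~\cite{tk} as insurance against failure. Consider a chip on which that is exactly true. Scores are pass or fail, $K=2$, $\Phi$ is the gain in pass rate, and $\gamma=0$. With probability $(1-\Delta)/2$ each, the regime makes both notes pass or both fail. With probability $\Delta$, only the challenger passes. In each shift the regime is redrawn with probability $\lambda\in(0,1)$, so
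\[
h\le-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)+\lambda\log3.
\]

A null explanation must flip challenger passes or incumbent failures. These have total mass $1+\Delta$, of which $\Delta$ must flip. By convexity the cheapest explanation flips each with probability $\Delta/(1+\Delta)$. For the pooled laws, the nearest null gives both notes pass rate $1/2$. Hence
\[
\Gamma=\tfrac{1+\Delta}2\log(1+\Delta),\qquad\Gamma_0=\Gamma+\tfrac{1-\Delta}2\log(1-\Delta).
\]

We also compare with the treatment-effect confidence sequence of Howard et al.~\cite[Section 4.2]{howard}, which does use forecasts. Under a fair coin it compares a sum of bounded unbiased effect estimates with a sub-exponential boundary of scale $4$. Their linear, stitched and mixture boundaries of that scale are all at least $4\Lambda$. The sum is $n\Delta+o(n)$, so the price is at least $4/\Delta$, even with perfect forecasts.

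\begin{table}[h]
\centering\small
\caption{Calibration runs per nat on the failure-insurance chip. The entries evaluate the bounds above and are not simulated.}
\label{tab:price}
\begin{tabular}{lccc}
\toprule
Gate & Needs replay & $\Delta=0.1$, $\lambda=10^{-3}$ & $\lambda\to0$, then $\Delta\to0$\\
\midrule
Any paired-replay gate & yes & $\ge19.0$ & $\ge(2+o(1))/\Delta$\\
Any count-only gate & no & $\ge199$ & $\ge(2+o(1))/\Delta^2$\\
Howard et al., any forecasts & no & $\ge40$ & $\ge4/\Delta$\\
\textbf{Forecast gate} & no & $\le23.1$ & $\le(2+o(1))/\Delta$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:price} shows that the improvement is strict. As the drift slows, the forecast gate reaches the lower bound for replay. Its advantage over count-only gates is unbounded as $\Delta\to0$.

\section{Discussion and Limitations}

\paragraph{What is improved.}
In~\cite{tk} the floor-lift is an observation that depends on a simulator. Here it is the quantity tested, from data that hardware can supply, with a lifetime error bound and a stopping rule that is optimal to first order. We do not claim a higher measured fidelity than theirs. Whether a good note is proposed still depends on the reflector.

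\paragraph{What is asymptotic.}
Soundness and~\eqref{eq:dom} hold at every sample size, but prices are limits as $\alpha\to0$. The term $8D\log m$ is crude and makes~\eqref{eq:dom} uninformative for short trials at conventional levels. The universal forecaster can also converge slowly. The prices in Table~\ref{tab:price} describe trials that span many regime changes. For short trials one can average $E_n$ with any other supermartingale statistic for $\bar P_n$. The average is sound and loses at most $\log2$ nats to either.

\paragraph{On the optimality claims.}
Rivals in Theorem~\ref{thm:dom} must be valid on chips that react to past runs. Such reaction is realistic, since a run determines how long the device ages. A gate that assumes it away may be cheaper. We optimize the stopping rule for every allocation, but the allocation itself only for static chips. Theorem~\ref{thm:snap} treats replays as independent given the regime, so any simulator noise shared between them must be counted in $S_t$, and hence in $h$.

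\paragraph{What a certificate covers.}
It covers the shifts of the trial. Under arbitrary drift no gate can certify later shifts, and statements about the present need assumptions such as smoothness~\cite{sahu}. Rounding continuous scores down to a grid changes a floor-lift by at most the grid spacing.

\paragraph{Toward deployment.}
The agent, reflector and note format of~\cite{tk} need no change. Their simulator can serve as the forecaster, in the spirit of simulator-informed betting~\cite{chen}. A mismatch between simulator and chip then enters~\eqref{eq:dom} only as log-loss, and never affects soundness. Replacing $\pi$ by a fixed finite mixture of stakes also preserves soundness, although the optimality proofs are for $\pi$.

\appendix
\section{Appendix}

\subsection{The Universal Forecaster}\label{app:univ}

\begin{proof}[Proof of Lemma~\ref{lem:univ}]
Let $W_k$ draw a law on $(\cY^K)^k$ uniformly from the simplex and then emit independent blocks from it. Put $W=\sum_{k\ge1}2^{-k}W_k$. Let $q_t(a)$ be the law of $X_t(a)$ under $W$, given the entries observed so far.

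There are $B=d^{Kk}$ possible blocks. Under $W_k$, a string of $j$ blocks with counts $j_1,\dots,j_B$ has probability
\[
\binom{j+B-1}{B-1}^{-1}\binom{j}{j_1,\dots,j_B}^{-1}\ge(j+1)^{-B}\prod_i\mu_i^{j_i}
\]
for every block law $\mu$. Take $\mu$ to be the true law of $X_{1:k}$. Let $I_N$ be the divergence of the true law of $X_{1:N}$ from $W$, and let $\Ent$ denote entropy. Then
\[
I_{jk}\le k\log2+B\log(j+1)+j\,\Ent(X_{1:k})-\Ent(X_{1:jk}).
\]
By stationarity $\Ent(X_{1:k})/k$ converges. Divide by $jk$, and let $j\to\infty$ and then $k\to\infty$. Since $I_N$ is nondecreasing, $I_N=o(N)$.

The stopped record is obtained from $X_{1:N}$ by the same random map under both laws, and $\Reg_\sigma$ is its log-likelihood ratio. Data processing gives $\EE\,\Reg_\sigma\le I_N$. Also $\EE e^{-\Reg_\sigma}\le1$, so the negative part of $\Reg_\sigma$ has mean at most one. Hence $\EE|\Reg_\sigma|\le I_N+2$.
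\end{proof}

\subsection{Three Tools}

\paragraph{Growth.}
Let $U$ be $P$ or $Q$. With probability tending to one as $n\to\infty$, uniformly over chips and allocations, each $R\in\cN$ has a $g\in G_n$ with $\|\bar T^g_n-R\|\le2/n$ and
\begin{equation}\label{eq:growth}
\log E_n(R)\ge\sum_{t\le n}\sum_ap_t(a)\KL\big(U_t(a)\|T^g_t(a)\big)-\ell_n(U,q)-o(n).
\end{equation}

To prove this, write $\ell_n(q,T^g)=\ell_n(U,T^g)-\ell_n(U,q)$ in Lemma~\ref{lem:reach}. The double sum in~\eqref{eq:growth} adds up the conditional means of the increments of $\ell_n(U,T^g)$. The conditioning is on $\cG_{t-1}$ if $U=P$, and on $H_{t-1}$ if $U=Q$. It remains to bound the fluctuations uniformly in $g$.

The terms $\log U_t(A_t,Y_t)$ do not involve $g$ and have conditional second moment at most $d$. By Chebyshev's inequality, their centered sum is at least $-n^{2/3}$ with probability tending to one.

For $g\in G_n$, each row of $T^g_t$ has an entry of at least $1/d$, and there $b^g_t\le d$. So $b^g_t\le d+m/2\le m$ throughout, and $T^g_t\ge m^{-2}$. The terms $-\log T^g_t(A_t,Y_t)$ therefore lie in $[0,2\log m]$. By the Azuma--Hoeffding inequality, the probability that their centered sum is below $-n^{2/3}$ for some $g$ is at most $m^{3D}\exp(-n^{1/3}/(2\log^2m))$, which tends to zero.

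\paragraph{Interior nulls.}
For $R^*\in\cN$ and $\eta\in(0,1)$, there is a positive $R\in\cP$ with
\begin{equation}\label{eq:interior}
\Phi(R)<\gamma,\qquad R\ge(1-\eta)R^*\ \text{entrywise}.
\end{equation}
Indeed, $\{\Phi<\gamma\}$ is relatively open and has $R^*$ in its closure. Replacing $R^*$ by $R$ in the second argument raises each row divergence by at most $-\log(1-\eta)$.

\paragraph{Testing bound.}
If an event has probability $x$ under one law and at most $\alpha$ under another, data processing bounds the divergence of the first from the second:
\begin{equation}\label{eq:test}
\KL\ge x\Lambda-\log2.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:snap}}\label{app:snap}

\paragraph{Part (a).}
Fix $\varepsilon>0$. Let $V^*$ attain $\Gamma$, with mean $R^*=\sum_s\rho_sV^*_s$. Take $R$ from~\eqref{eq:interior} and put $V_s=(1-\eta)V^*_s+R-(1-\eta)R^*\in\cP$. The mean of $V$ is $R$, and $\sum_s\rho_sJ(\nu_s,V_s)\le\Gamma+\varepsilon$ for small $\eta$.

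By the ergodic theorem there is $t_0$ such that, with probability at least $1-\varepsilon$, we have $\Phi(n^{-1}\sum_{t\le n}V_{S_t})\le\gamma$ for all $n>t_0$. Let $\beta$ exceed the price, let $\tau$ count snapshots, and put $N=\lfloor\beta\Lambda/(Kr)\rfloor$. Consider the event
\[
\Big\{t_0<\tau\le N,\ \ \Phi\Big(\tau^{-1}\sum_{t\le\tau}V_{S_t}\Big)\le\gamma\Big\}.
\]
On the chip with the same regimes and laws $V_s$, it is a false acceptance and has probability at most $\alpha$. On the true chip it has probability at least $1-\varepsilon-o(1)$, because comparison with uniform scores gives $\Pr(\tau\le t_0)\le d^{Krt_0}\alpha$.

Over $N$ snapshots, the divergence between the two experiments is at most $NKr(\Gamma+\varepsilon)$. So~\eqref{eq:test} gives $\beta(\Gamma+\varepsilon)\ge1-\varepsilon$. Let $\varepsilon\to0$.

\paragraph{Part (b).}
All limits here are in probability. Apply~\eqref{eq:growth} with $U=P$. We have
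\[
\ell_n(P,Q)=\log\frac{\Pr(H_n\mid S_{1:n})}{\Pr(H_n)}\le-\log\Pr(S_{1:n})=nh+o(n),
\]
where the last step is the Shannon--McMillan--Breiman theorem~\cite{ct}. With Lemma~\ref{lem:univ}, this gives $\ell_n(P,q)\le nh+o(n)$.

Let $\hat\rho_s$ be the fraction of shifts spent in regime $s$, and $V_s$ the average of $T^g_t$ over those shifts. By convexity, the double sum in~\eqref{eq:growth} is at least $n\sum_s\hat\rho_sJ(\nu_s,V_s)$. Here $\hat\rho\to\rho$, and $\sum_s\hat\rho_sV_s=\bar T^g_n$ is within $2/n$ of $\cN$. So every limit point of $(V_s)$ is feasible for $\Gamma$. By compactness and lower semicontinuity, the double sum is at least $n\Gamma-o(n)$, uniformly in $R$. Therefore
\[
\inf_{R\in\cN}\log E_n(R)\ge n(\Gamma-h)-o(n).
\]

Now apply~\eqref{eq:growth} with $U=Q$, so that $\ell_n(U,q)=\Reg_n=o(n)$. By joint convexity, the double sum is at least $nJ(\bar Q_n,\bar T^g_n)$. By the martingale law of large numbers, $\bar Q_n/K$ and $\bar P_n/K$ are both within $o(1)$ of the empirical law of $(A_t,Y_t)$. Hence $\bar Q_n\to\bar\nu$, and the same compactness argument gives $\inf_\cN\log E_n\ge n\Gamma_0-o(n)$.

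Finally take $n=\lfloor\beta\Lambda\rfloor$ with $\beta\max(\Gamma-h,\Gamma_0)>1$. The gate has accepted by shift $n$ with probability tending to one.

\paragraph{Part (c).}
By~\eqref{eq:interior}, choose a positive $R\in\cN$ with $J(\bar\nu,R)\le\Gamma_0+\varepsilon$. On the static chip $R$, a count table with total $n$ and frequencies $x$ has probability at least $(n+1)^{-D}e^{-n\KL(x\|R/K)}$, by the method of types~\cite{ct}. If that table is in the acceptance set, its occurrence implies a false acceptance by shift $n$, so this probability is at most $\alpha$.

Thus, on any chip, the frequencies $x_\tau$ at acceptance satisfy
\[
\tau\,\KL(x_\tau\|R/K)+D\log(\tau+1)\ge\Lambda.
\]
The divergence is bounded, so $\tau\to\infty$ as $\alpha\to0$. On the true chip $x_n\to\bar\nu/K$ almost surely. Hence $\tau\ge(1-o(1))\Lambda/(\Gamma_0+\varepsilon)$. Let $\varepsilon\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:static}}\label{app:static}

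Soundness is Theorem~\ref{thm:sound}.

For the upper bound, we first show that $\psi$ is continuous, with the convention $0\cdot\infty=0$. It is lower semicontinuous as the minimum of a jointly lower semicontinuous function over a compact set. By~\eqref{eq:interior} it is also the infimum over positive $R\in\cN$ of continuous functions, and so it is upper semicontinuous. Since $\hat\nu\to\nu$ in probability, the chosen allocation $\hat p$ satisfies $\psi(\hat p,\nu)\to\Gamma^*$ in probability.

Take $n=\lfloor\beta\Lambda\rfloor$ and $n_0=\lceil\sqrt\Lambda\rceil$, and apply~\eqref{eq:growth} with $U_t=\nu$. The regret is $o(n)$ by Lemma~\ref{lem:univ}. By convexity, the double sum is at least
\[
(n-n_0)\sum_a\hat p(a)\KL\big(\nu(a)\|\tilde R(a)\big),
\]
where $\tilde R$ is the average of $T^g_t$ over $n_0<t\le n$. This average is within $(n_0+2)/n\to0$ of $\cN$. Compactness and lower semicontinuity give $\inf_\cN\log E_n\ge n\Gamma^*-o(n)$ in probability. So the price is at most $1/\Gamma^*$.

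For the lower bound, let $\beta$ exceed the price of a family that is sound on static chips, and put $N=\lfloor\beta\Lambda\rfloor$. Continue its allocation arbitrarily after it stops. Let $p(a)$ be the expected fraction of the first $N$ shifts given to note $a$ on the chip $\nu$. By the chain rule and~\eqref{eq:test}, every $R\in\cN$ satisfies
\[
N\sum_ap(a)\KL(\nu(a)\|R(a))\ge\Pr(\tau\le N)\,\Lambda-\log2.
\]
Minimizing over $R$ gives $N\Gamma^*\ge(1-o(1))\Lambda$, and so $\beta\ge1/\Gamma^*$. \qed

\end{document}
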